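\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MC}{\mathbf{M}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\CHC}{\textup{\#HC}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\row}{row}

\title{A Short Proof of the Tight Lower Bound\\ for Counting Hamiltonian Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matchings connectivity matrix $\MC_k$ records which pairs of perfect matchings on $k$ vertices close up into one cycle. Curticapean, Lindzey and Nederlof (SODA 2018) proved that its rational rank is $\Omega(4^k/k^3)$. They deduced that counting Hamiltonian cycles in time $O^*((6-\eps)^{\pw})$ on graphs of pathwidth $\pw$ would refute the Strong Exponential Time Hypothesis (SETH).

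We give a short, self-contained proof of both steps. For the rank bound, we replace the representation theory of the symmetric group by an explicit triangular matrix, whose diagonal is nonzero by a count of factors of $2$. For the reduction, we connect blocks of constant size in series, so that Hamiltonicity can be checked in each block separately and correctness follows from one matrix identity. The reduction is deterministic, allows clauses of any length, and also works when the formula is parameterized by its pathwidth.
\end{abstract}

\section{Introduction}

The cost of dynamic programming across a graph separator is often governed by the rank of a matrix that says which partial solutions on the two sides fit together. For Hamiltonian cycles, this is the \emph{matchings connectivity matrix} $\MC_k$, defined for even $k$. It has a row and a column for each perfect matching on $\{1,\dots,k\}$. The entry $\MC_k[M,N]$ is $1$ when $M\cup N$ is one cycle through all $k$ vertices, and $0$ otherwise.

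Cygan, Kratsch and Nederlof~\cite{CKN} found that $\MC_k$ has rank $2^{k/2-1}$ over $\Z_2$. This led them to a randomized $O^*((2+\sqrt2)^{\pw})$ time test for Hamiltonicity, given a path decomposition of width $\pw$. The problem \CHC{} of counting Hamiltonian cycles can be solved in time $O^*(6^{\pw})$~\cite{BCKN}, and Curticapean, Lindzey and Nederlof~\cite{CLN} proved that the base $6$ is optimal under SETH. Their proof, the only one we know of, combines several results from algebraic combinatorics with a long gadget construction. The purpose of this paper is to give an elementary and much shorter one.

\subsection*{Our main results}

Let $\varphi=C_1\wedge\dots\wedge C_m$ be a CNF-formula with clauses of any length. A variable is \emph{live at $j$} if it occurs both in $C_1,\dots,C_j$ and in $C_j,\dots,C_m$. The \emph{load} of $\varphi$ is the largest number of variables live at any one index. It never exceeds the number of variables, so the following statement contains the main theorem of~\cite{CLN}.

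\begin{thm}\label{thm:main}
Suppose that, for some $\eps>0$, an algorithm solves \CHC{} in time $O^*((6-\eps)^{\pw})$ when given a path decomposition of width $\pw$. Then, for some $\delta>0$, the satisfying assignments of a CNF-formula of load $w$ can be counted in time $O^*((2-\delta)^w)$. In particular, SETH fails.
\end{thm}

Two recent preprints~\cite{Claude,OpenAI} report subexponential algorithms for satisfiability with bounded clause length. If they are correct, then SETH is false, and the content of a SETH-based lower bound lies in its reduction. We do not use these preprints. Their running times are stated in terms of the number of variables at a fixed clause length, whereas Theorem~\ref{thm:main} restricts neither quantity.

As in~\cite{CLN}, the theorem comes from a reduction that accepts any rank bound, together with a rank bound. We prove both from first principles.

\begin{thm}\label{thm:red}
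Let $r>0$ be such that $\MC_k$ has rank $\Omega(r^k)$ over $\Q$. Suppose that, for some $\eps>0$, an algorithm solves \CHC{} in time $O^*((2+r-\eps)^{\pw})$ when given a path decomposition of width $\pw$. Then, for some $\delta>0$, the satisfying assignments of a CNF-formula of load $w$ can be counted in time $O^*((2-\delta)^w)$.

For a fixed prime $p$, this remains true with the rank taken over $\Z_p$ and both counts taken modulo $p$.
\end{thm}

\begin{thm}\label{thm:rank}
Over $\Q$, we have $\rank(\MC_k)=\Omega(4^k/k^3)$.
\end{thm}

To obtain Theorem~\ref{thm:main}, assume $\eps\le1$ and apply Theorem~\ref{thm:red} with $r=4-\eps/2$ and with $\eps/2$ in place of $\eps$.

\subsection*{Proof techniques}

We outline the two proofs, and indicate what is inherited and what has changed.

\subsubsection*{Theorem~\ref{thm:rank}: A triangular matrix}

Following the treatment of bipartite matchings by Raz and Spieker~\cite{RS}, the proof in~\cite{CLN} determines the spectrum of $\MC_k$. It invokes Thrall's decomposition, the perfect matching association scheme, a formula of Diaconis and Lander for zonal spherical functions (see~\cite{Mac}), and a summation identity of Regev. Closely related spectra were computed by Hanlon and Wales~\cite{HW} and by Zinn-Justin~\cite{ZJ}, also with representation theory.

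We keep the ``domino hook'' shapes singled out in~\cite{CLN}, but need none of these results. Each standard tableau of such a shape gives a sum of rows and a signed sum of columns of $\MC_k$. The resulting matrix is triangular by the classical two-entry argument for Young symmetrizers (compare~\cite[Chapter~2]{Sagan}). The step that replaces the spectral theory is Lemma~\ref{lem:diag}, which shows by direct counting that the diagonal is nonzero.

\subsubsection*{Theorem~\ref{thm:red}: Blocks in series}

We use the grid of variable groups and clauses due to Lokshtanov, Marx and Saurabh~\cite{LMS}. From~\cite{CLN} we take the binomial sum that turns the base $r$ into $2+r$, and the central idea of cancelling unwanted transitions with an inverse matrix, which has a precursor in~\cite{CX}. Our only gadget is a string of their nine-vertex label gadgets, which they adapted from~\cite{CKN}. Replacing the nodes of a constraint network by gadgets is familiar from counting perfect matchings~\cite{CM}, and removing weights by interpolation goes back to Valiant~\cite{Val}.

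The simplification lies in the route of the cycle. In~\cite{CLN}, it runs forth and back along each row of the grid. This calls for matchings with prescribed and rerouted edges, an induction over the clauses, and separate gadgets at the two ends of the rows. Here, every edge of the grid gets its own block of vertices, and the cycle finishes one block before it starts the next. A cell of the grid correlates the choices made in up to four blocks, but these choices do not affect each other's connectivity. The same arrangement forces every cell to make exactly one choice, so no gadget has to enforce this.

\section{Preliminaries and notation}

We write $[n]=\{1,\dots,n\}$, and $\#\varphi$ for the number of satisfying assignments of $\varphi$. The notation $O^*$ hides factors polynomial in the input size. Instances of \CHC{} are simple undirected graphs. Unions of edge sets, however, keep multiplicities, and two parallel edges form a cycle. Thus $\MC_2=(1)$, and $\MC_k\ne0$ for all even $k\ge2$.

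\paragraph{Strong Exponential Time Hypothesis:}
SETH~\cite{IP} asserts that no single $\delta>0$ allows $d$-CNF-SAT on $n$ variables to be solved in time $O^*((2-\delta)^n)$ for every fixed $d$.

\paragraph{Pathwidth:}
A \emph{path decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that each vertex lies in a nonempty run of consecutive bags and each edge lies inside some bag. Its \emph{width} is the maximum bag size minus one.

The primal graph of a formula joins two variables if they share a clause. Given a path decomposition of this graph of width $\pw$, assign each clause to a bag containing its variables, and sort the clauses accordingly. Every variable live at $j$ then lies in the bag of $C_j$, so the load is at most $\pw+1$. Hence Theorem~\ref{thm:main} also gives the lower bound under the primal pathwidth SETH of Lampis~\cite{Lampis}.

\paragraph{Tableaux:}
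A \emph{shape} is an array of boxes in left-aligned rows whose lengths weakly decrease from top to bottom. A \emph{standard tableau} fills a shape of $k$ boxes with $1,\dots,k$ so that rows increase to the right and columns increase downwards. We use one textbook fact: a $2\times i$ or $i\times2$ rectangle has
\[
 \mathrm{Cat}_i=\frac1{i+1}\binom{2i}{i}=\Omega\bigl(4^i/(i+1)^{3/2}\bigr)
\]
standard tableaux.

\section{The rank of the matchings connectivity matrix}\label{sec:rank}

In this section we prove Theorem~\ref{thm:rank}. For $a\ge1$ and $b\ge0$, the \emph{$(a,b)$-shape} consists of two rows of length $2a$ followed by $b$ rows of length $2$. Let $\mathcal T_k$ be the set of standard tableaux of all these shapes with $4a+2b=k$. For example, the following tableau has the $(2,1)$-shape:
\[
\begin{array}{cccc}
1&2&5&7\\
3&4&8&10\\
6&9
\end{array}
\]

\subsection{A triangular matrix indexed by tableaux}

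\begin{defn}
Let $T\in\mathcal T_k$. A \emph{row matching} of $T$ is a perfect matching on $[k]$ in which every edge lies within a row of $T$. A \emph{column matching} of $T$ is a perfect matching $N$ on $[k]$ that matches column $2j-1$ to column $2j$ for every $j$. Reading both columns from the top identifies this part of $N$ with a permutation $\pi_j$, and we put $\sgn(N)=\prod_j\sgn(\pi_j)$.
\end{defn}

For $S,T\in\mathcal T_k$, define
\[
 \mathbf K[S,T]=\sum_{M}\sum_{N}\sgn(N)\,\MC_k[M,N],
\]
where $M$ ranges over the row matchings of $S$ and $N$ over the column matchings of $T$. The matrix $\mathbf K$ arises from $\MC_k$ by multiplying with a matrix on either side, so $\rank(\mathbf K)\le\rank(\MC_k)$.

Let $\row_T(x)$ be the index of the row of $T$ that contains $x$. The word $\row_T(1),\dots,\row_T(k)$ determines $T$. We order $\mathcal T_k$ lexicographically by these words.

\begin{lem}\label{lem:tri}
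If $S<T$, then $\mathbf K[S,T]=0$.
\end{lem}

\begin{proof}
Let $x$ be the first position at which the words differ, so $i:=\row_S(x)<\row_T(x)$. Let $y$ be the entry of $T$ that lies in row $i$ and in the column of $x$. Then $y<x$, and therefore $\row_S(y)=\row_T(y)=i$. So $x$ and $y$ share a row of $S$ and a column of $T$.

Exchanging $x$ and $y$ permutes the row matchings of $S$. It also permutes the column matchings of $T$, and it reverses their signs because it composes one $\pi_j$ with a transposition. Applied to both $M$ and $N$, it preserves $\MC_k[M,N]$. Hence $\mathbf K[S,T]=-\mathbf K[S,T]$.
\end{proof}

\begin{lem}\label{lem:diag}
For every $T\in\mathcal T_k$, we have $\mathbf K[T,T]\ne0$.
\end{lem}

\begin{proof}
The entry is the signed number of pairs $(M,N)$ of a row matching and a column matching of $T$ that form one cycle. It depends only on the shape, so we denote it by $D(a,b)$.

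\emph{Removing a short row.} Let $b\ge1$, and let $x,y$ be the entries of the last row, in this order. In a pair that forms one cycle, $M$ contains $xy$, so $N$ does not. Thus $N$ has edges $x'y$ and $xy'$, with $x'$ in column $1$ and $y'$ in column $2$. Replacing the path $x',y,x,y'$ by an $N$-edge $x'y'$ gives a pair for the $(a,b-1)$-shape that forms one cycle. This shortens a cycle of $\pi_1$ by one, and so reverses the sign. Conversely, the last row can be inserted in exactly one way into each of the $b+1$ edges of the smaller column matching between columns $1$ and $2$. Hence
\begin{equation}\label{eq:short}
 D(a,b)=-(b+1)\,D(a,b-1),
\end{equation}
and it suffices to treat $b=0$.

\emph{Two rows.} The shape now consists of $a$ squares of size $2\times2$. In each square, the two edges of $N$ are either horizontal, with sign $+1$, or crossed, with sign $-1$. Fix $N$ with $j$ crossed squares. It has $2j$ edges between the rows and $a-j$ edges within each row. Let $e_j$ be the number of row matchings $M$ that complete $N$ to one cycle. Then $e_0=0$, because nothing connects the rows.

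For $j\ge1$, first delete the horizontal edges of $N$ together with their ends. Traverse a completed cycle starting with a fixed $N$-edge, in the downward direction. The other $N$-edges can follow in any order, and their directions must alternate. This gives $(2j-1)!$ completions. Now restore the horizontal edges one at a time. To restore $xy$ to a row that currently has $2i$ vertices, we choose one of the $i$ edges $uv$ of $M$ in that row and replace it by the path $u,x,y,v$ or $u,y,x,v$. Every completion arises exactly once in this way. Therefore
\[
 e_j=(2j-1)!\prod_{i=j}^{a-1}(2i)^2
 \qquad\text{and}\qquad
 D(a,0)=\sum_{j=1}^a(-1)^j\binom aj e_j .
\]
For $1\le j<a$ we have $(2j+1)\,e_j=2j\,e_{j+1}$, so $e_j$ has strictly more factors of $2$ than $e_{j+1}$. The last term of the sum, $\pm e_a$, thus has strictly fewer factors of $2$ than every other term, and the sum is nonzero.
\end{proof}

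\subsection{Counting the tableaux}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemmas~\ref{lem:tri} and~\ref{lem:diag}, the matrix $\mathbf K$ is nonsingular, so $\rank(\MC_k)\ge|\mathcal T_k|$.

Let $k\ge8$. Start the first row with $1,2$ and the second with $3,4$. Choose a subset of $\{5,\dots,k\}$ whose size $2i$ is divisible by $4$. There are at least $2^{k-7}$ choices, since any subset of $\{8,\dots,k\}$ can be padded with elements of $\{5,6,7\}$. Place the chosen numbers in a $2\times i$ rectangle to the right of the initial square. Place the other $2b=k-4-2i$ numbers in a $b\times2$ rectangle below it. There are $\mathrm{Cat}_i\,\mathrm{Cat}_b=\Omega(2^k/k^3)$ ways to do so with increasing rows and columns. All resulting tableaux are distinct members of $\mathcal T_k$, so $|\mathcal T_k|=\Omega(4^k/k^3)$.
\end{proof}

\section{The reduction}\label{sec:red}

We now prove Theorem~\ref{thm:red}. Ranks are taken over the field in question, $\Q$ or $\Z_p$, and we may assume $\eps\le1$. The reduction passes through the following problem.

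\begin{defn}
A \emph{bundle system} consists of a vertex set $V$, distinct vertices $s,t\in V$, and a list $E_1,\dots,E_\ell$ of $\ell\ge2$ nonempty edge sets on $V$, called \emph{bundles}. The list may have repetitions. A \emph{solution} is a set $I\subseteq[\ell]$ such that $\bigcup_{i\in I}E_i$ is a Hamiltonian $s$--$t$ path on $V$. A \emph{layout} is a sequence of bags $B_1,\dots,B_\ell\subseteq V$ such that each vertex lies in a nonempty run of consecutive bags and all edges of $E_i$ lie inside $B_i$.
\end{defn}

Section~\ref{sec:blocks} turns the rank bound into a block of $\beta$ vertices that can carry $\gamma$ bits. Section~\ref{sec:prop} uses such blocks to express $\#\varphi$ as a weighted count of solutions. Section~\ref{sec:gadget} converts solutions into Hamiltonian cycles, and Section~\ref{sec:final} removes the weights.

\subsection{Blocks}\label{sec:blocks}

A \emph{block} is a set of $\beta$ vertices: an \emph{entrance}, an \emph{exit}, and $\beta-2$ inner vertices. A \emph{left piece} is an edge set on the block with exactly one edge at the entrance and none at the exit. A \emph{right piece} has exactly one edge at the exit and none at the entrance. For a left piece $L$ and a right piece $R$, let $\mathbf P_\beta[L,R]$ be $1$ if $L\cup R$ is a Hamiltonian path of the block from entrance to exit, and $0$ otherwise. The next lemma is a path version of~\cite[Fact~2.2]{CLN}.

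\begin{lem}\label{lem:block}
If $\rank(\MC_k)=\Omega(r^k)$, then $\rank(\mathbf P_\beta)=\Omega((2+r)^\beta)$.
\end{lem}

\begin{proof}
Partition the $h=\beta-2$ inner vertices into possibly empty sets $(U,Y,Z)$ with $|U|$ odd. Let $M$ be a perfect matching on $U\cup\{*\}$, where $*$ is an auxiliary vertex, and let $v$ be the partner of $*$. Replacing the edge $\{v,*\}$ by a path from $v$ through all of $Y$, in a fixed order, to the entrance gives a left piece. Replacing it by a path from $v$ through all of $Z$ to the exit gives a right piece.

On $U,Y,Z$, the left piece has degrees $1,2,0$ and the right piece has degrees $1,0,2$. So two such pieces can form a Hamiltonian path only if their partitions agree. Suppose they agree, and the pieces come from matchings $M$ and $N$. Their union then arises from $M\cup N$ by splitting $*$ into entrance and exit and subdividing edges. It is a Hamiltonian path if and only if $M\cup N$ is one cycle.

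We have found a block diagonal submatrix with one copy of $\MC_{|U|+1}$ for each partition. For some constant $\kappa>0$, its rank is
\[
 \sum_{j\text{ odd}}\binom hj2^{h-j}\rank(\MC_{j+1})
 \ \ge\ \kappa\sum_{j\text{ odd}}\binom hj2^{h-j}r^j
 \ =\ \frac\kappa2\bigl((2+r)^h-(2-r)^h\bigr).\qedhere
\]
\end{proof}

By the lemma, we can fix positive integers $\beta$ and $\gamma$ with
\begin{equation}\label{eq:param}
 (2+r-\eps)^\beta<2^\gamma\le\rank(\mathbf P_\beta).
\end{equation}
Choose left pieces $L_1,\dots,L_{2^\gamma}$ and right pieces $R_1,\dots,R_{2^\gamma}$ that induce a nonsingular submatrix $\mathbf F$ of $\mathbf P_\beta$. Let $\mathbf A$ be its adjugate and $\Delta$ its determinant, both computed over the integers. Then $\Delta$ is nonzero in our field, and
\begin{equation}\label{eq:adj}
 \mathbf F\mathbf A=\Delta\,\mathbf I.
\end{equation}
These objects do not depend on the formula, and we treat them as constants.

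\subsection{Propagating assignments}\label{sec:prop}

Let $\varphi=C_1\wedge\dots\wedge C_m$ have load $w$, and put $q=\lceil w/\gamma\rceil$. We may assume that $m\ge2$, that no clause is empty, and that every variable occurs. When bundles carry weights, the weight of a solution is the product of the weights of its bundles.

\begin{lem}\label{lem:prop}
In polynomial time, we can construct a bundle system with integer weights, a layout, and a positive integer $W\le2qm$ such that:
\begin{enumerate}
\item every solution consists of exactly $qm$ bundles;
\item the total weight of all solutions is $\Delta^W\cdot\#\varphi$;
\item bags have at most $(q+3)\beta$ vertices, and the sizes and absolute weights of the bundles are bounded by a constant.
\end{enumerate}
\end{lem}

\begin{proof}
Each variable is live on an interval of indices. Color these intervals greedily, by increasing left end, so that intersecting intervals get different colors. This takes at most $w$ colors. Divide the colors into $q$ groups of at most $\gamma$. Let $X_{i,j}$ be the set of variables that are live at $j$ and have a color in group $i$. Then $|X_{i,j}|\le\gamma$.

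\paragraph{The grid.}
Take a grid of \emph{cells} $(i,j)\in[q]\times[m]$. From each cell, a \emph{wire} leads down to $(i+1,j)$ and another leads right to $(i,j+1)$, whenever these cells exist. A \emph{state} of $(i,j)$ consists of an assignment $\alpha$ to $X_{i,j}$ and two bits $b,b'$, subject to two conditions:
\begin{itemize}
\item $b'=1$ if and only if $b=1$ or $\alpha$ makes a literal of $C_j$ true;
\item $b=0$ if $i=1$, and $b'=1$ if $i=q$.
\end{itemize}
Every cell has at least one state. A state \emph{shows} $b$ on the wire above the cell and $b'$ on the wire below. On the wire shared with $(i,j\pm1)$, it shows the restriction of $\alpha$ to $X_{i,j}\cap X_{i,j\pm1}$. Each wire has at most $2^\gamma$ possible values, which we identify with distinct elements of $[2^\gamma]$. We write $\sigma(e)$ for the value that the state $\sigma$ shows on the wire $e$.

Call a choice of one state per cell \emph{consistent} if both ends of every wire show the same value. There are exactly $\#\varphi$ consistent choices. Indeed, agreement on the horizontal wires says that the assignments $\alpha$ are restrictions of one assignment to all variables. Agreement on the vertical wires then determines the bits of column $j$ from the top, and the last bit is $1$ exactly when $C_j$ is satisfied.

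\paragraph{The bundles.}
Number the cells $1,\dots,qm$ column by column, from top to bottom. Say that wire $e$ leaves cell $e^-$ and enters cell $e^+$, and number the wires $1,\dots,W$ by nondecreasing $e^-$. Give each wire $e$ its own copy $V_e$ of the block, with pieces $L^e_x$ and $R^e_x$. Identify the exit of $V_e$ with the entrance of $V_{e+1}$ for all $e<W$. Let $V$ be the union of the blocks, $s$ the first entrance, and $t$ the last exit.

Go through the cells $c$ in order. For each state $\sigma$ of $c$, and each choice of numbers $z_e\in[2^\gamma]$ for the wires $e$ entering $c$, append to the list the bundle
\[
 \bigcup_{e:\,e^-=c}L^e_{\sigma(e)}\ \cup\bigcup_{e:\,e^+=c}R^e_{z_e}
 \qquad\text{with weight}\qquad
 \prod_{e:\,e^+=c}\mathbf A[z_e,\sigma(e)].
\]
A cell meets between one and four wires. It therefore contributes a bounded number of nonempty bundles, of bounded size and weight.

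\paragraph{Solutions.}
The blocks are connected in series, and every edge lies in exactly one block. So a union of bundles is a Hamiltonian $s$--$t$ path if and only if its part in each $V_e$ is a Hamiltonian path from entrance to exit. In this part, the degree of the entrance is the number of bundles chosen at $e^-$, and the degree of the exit is the number chosen at $e^+$. Both must be $1$. Hence a solution takes exactly one bundle from each cell, which proves the first claim.

Now fix a state $\sigma_c$ for every cell $c$. The part in $V_e$ is $L^e_{\sigma_{e^-}(e)}\cup R^e_{z_e}$, and the numbers $z_e$ are chosen independently. The solutions with these states thus have total weight
\[
 \prod_{e=1}^W\ \sum_{z=1}^{2^\gamma}\mathbf F[\sigma_{e^-}(e),z]\;\mathbf A[z,\sigma_{e^+}(e)].
\]
By~\eqref{eq:adj}, this is $\Delta^W$ if the states are consistent and $0$ otherwise. The second claim follows.

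\paragraph{The layout.}
To every bundle of cell $c$, assign the bag $\bigcup\{V_e: e^-\le c\le e^+\}$, which contains its edges. Horizontal wires have $e^+=e^-+q$ and vertical wires have $e^+=e^-+1$. The bag therefore consists of at most $(q+1)+2$ blocks.

Each block is used by an interval of cells. It remains to check the vertex shared by $V_e$ and $V_{e+1}$. Every cell except the last has a wire leaving it, so $e^-\le(e+1)^-\le e^-+1\le e^+$. The intervals of these two blocks thus intersect, and the shared vertex also lies in consecutive bags.
\end{proof}

\subsection{The gadget}\label{sec:gadget}

\begin{lem}\label{lem:gadget}
Suppose we are given a bundle system with at most $d$ edges per bundle, and a layout $B_1,\dots,B_\ell$. In polynomial time, we can construct a simple graph $G$ whose Hamiltonian cycles are in bijection with the solutions, together with a path decomposition of width at most $\max_i|B_i|+9d+3$.
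\end{lem}

\begin{figure}[ht]
\centering
\begin{minipage}{0.62\textwidth}
\begin{verbatim}
x1 - x2 - x3     x1   x2 - x3     x1 - x2   x3
|    |    |      |    |    |      |    |    |
y1   y2   y3     y1   y2   y3     y1   y2   y3
|    |    |      |    |    |      |    |    |
z1 - z2 - z3     z1 - z2   z3     z1   z2 - z3
   switch             on               off
\end{verbatim}
\end{minipage}
\caption{A switch (the label gadget of~\cite{CLN}) and its two traversals.}
\label{fig:switch}
\end{figure}

\begin{proof}
A \emph{switch} consists of three rungs $x_hy_hz_h$, for $h\in[3]$, and the two paths $x_1x_2x_3$ and $z_1z_2z_3$; see Figure~\ref{fig:switch}. Each of its four corners will have exactly one outside edge, and its other vertices none.

A Hamiltonian cycle contains all three rungs, as each $y_h$ has degree $2$. It has one further edge at each of $x_2$ and $z_2$. These two edges cannot lead to the same rung, since that would close a $6$-cycle. So the cycle crosses the switch in one of the two ways shown. If the switch is \emph{on}, the cycle uses exactly the outside edges at $x_1$ and $z_3$. If it is \emph{off}, the cycle uses exactly those at $z_1$ and $x_3$.

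\paragraph{Construction.}
Start with $V$ and no edges. Put $u_0=s$ and $u_\ell=t$, and add new vertices $u_1,\dots,u_{\ell-1}$. For each $i\in[\ell]$, do the following.
\begin{enumerate}
\item For each edge $vv'\in E_i$, add a new switch, and join its $x_1$ to $v$ and its $z_3$ to $v'$.
\item Arrange these switches in a \emph{string}: join $u_{i-1}$ to $z_1$ of the first switch, $x_3$ of each switch to $z_1$ of the next, and $x_3$ of the last to $u_i$.
\item Add the \emph{bypass} edge $u_{i-1}u_i$.
\end{enumerate}

\paragraph{Correctness.}
Consider a Hamiltonian cycle of $G$. It uses an edge from Step~2 at a given switch if and only if that switch is off. So the switches of a string are all on or all off. Let $I$ be the set of indices whose strings are on.

If string $i$ is off, it forms a path from $u_{i-1}$ to $u_i$. Bypass $i$ is then unused, because it would close a cycle that misses the other $u_j$. Hence string $i$ and bypass $i$ together supply either one edge at each of $u_{i-1}$ and $u_i$, or none. Each new vertex $u_j$ needs two edges, and can get them only from the indices $j$ and $j+1$. As $\ell\ge2$, the first case holds for every $i$.

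The cycle therefore contains the path through $u_0,u_1,\dots,u_\ell$ that takes the bypass for $i\in I$ and the string for $i\notin I$. The rest of the cycle is an $s$--$t$ path through $V$ and the switches that are on. Replacing each of these switches by the edge it represents turns this path into $\bigcup_{i\in I}E_i$. So $I$ is a solution, and it determines the cycle. Conversely, for any solution $I$, the two paths just described form a Hamiltonian cycle of $G$.

\paragraph{Pathwidth.}
Add $s,t,u_{i-1},u_i$ and the switches of $E_i$ to the bag $B_i$. This gives a path decomposition of $G$, and each bag grows by at most $9d+4$ vertices.
\end{proof}

\subsection{Putting things together}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Apply Lemma~\ref{lem:prop}, and let $\omega_i$ be the weight of the $i$-th bundle. The integer polynomial
\[
 f(\lambda)=\sum_{I\text{ solution}}\ \prod_{i\in I}(\omega_i+\lambda)
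\]
has degree at most $qm$ and satisfies $f(0)=\Delta^W\cdot\#\varphi$.

Let $\lambda_0$ be an integer constant larger than all $|\omega_i|$. For an integer $\lambda\ge\lambda_0$, replace the $i$-th bundle and its bag by $\omega_i+\lambda$ consecutive copies, for every $i$. No solution uses two copies of one bundle, because a path has no parallel edges. So the new system has exactly $f(\lambda)$ solutions. In time polynomial in $|\varphi|$ and $\lambda$, Lemma~\ref{lem:gadget} turns it into a graph with $f(\lambda)$ Hamiltonian cycles and a path decomposition of width at most
\[
 (q+3)\beta+O(1)=\frac\beta\gamma\,w+O(1).
\]
By~\eqref{eq:param}, we have $(2+r-\eps)^{\beta/\gamma}=2-\delta$ for some $\delta>0$. For polynomially bounded $\lambda$, the assumed algorithm thus computes $f(\lambda)$ in time $O^*((2-\delta)^w)$. We run it for $\lambda=\lambda_0,\dots,\lambda_0+qm$, interpolate to find $f(0)$, and divide by $\Delta^W$.

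Modulo $p$, one call with $\lambda=p\lambda_0$ suffices, since $f(p\lambda_0)\equiv f(0)\pmod p$ and $\Delta$ is invertible in $\Z_p$.
\end{proof}

\section{Conclusions}

The optimality of the base $6$ follows from a triangular matrix, the binomial theorem, and a series connection of blocks. The paper~\cite{CLN} also contains an exact formula for the rational rank of $\MC_k$ and computer-assisted rank bounds modulo odd primes. The main theorem does not need these, and we have not reproved them.

The proof of Theorem~\ref{thm:rank} does not carry over to a fixed prime $p$, since by~\eqref{eq:short} the diagonal entry $D(a,b)$ is divisible by $(b+1)!$. It therefore does not answer the question, raised in~\cite{CLN}, of how fast the rank grows over $\Z_p$ for odd $p$. Any better lower bound on that rank can be used directly in Theorem~\ref{thm:red}.

\end{document}
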